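\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prp}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fT}{\mathfrak T}
\newcommand{\one}{\mathbf 1}
\newcommand{\PB}{\{\cdot\,,\cdot\}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\parskip 4pt

\title[Integrable quadratic deformations]{The integrable quadratic deformations of the
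Bogoyavlenskij-Itoh Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integrable vector fields of degree at most two near the Bogoyavlenskij-Itoh
system in dimension $2k+1\geq5$. Up to affine transformations they form a $6k$-parameter family,
which contains the $2k$-parameter family of Evripidou, Kassotakis and Vanhaecke. No Poisson
structure is prescribed and no dependence on a deformation parameter is assumed. We also determine
the nearby quadratic vector fields which merely keep the Liouville tori, and the integrable
deformations by linear and constant terms of arbitrary size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bogoyavlenskij-Itoh system in dimension $n=2k+1$ is the Lotka-Volterra system
\begin{equation}\label{eq:BI}
  \dot x_i=Q_i(x):=x_i\sum_{j=1}^k(x_{i+j}-x_{i-j})\;,\qquad i\in\bbZ/n\bbZ\;.
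\end{equation}
It is Liouville integrable \cite{Bog,itoh1,itoh2}. It has $k+1$ polynomial first integrals, one of
which is $H=x_1+\dots+x_n$, and their level sets fill a dense open part of the positive orthant with
$k$-dimensional tori. The main theorem of Evripidou, Kassotakis and Vanhaecke in \cite{EKV} says that
\begin{equation}\label{eq:EKV}
  \dot x_i=Q_i(x)+c_i
\end{equation}
is still Liouville integrable when the constants $c_i$ add up to zero. They also identify
\eqref{eq:EKV} with the dressing chain of Veselov and Shabat \cite{VS}. These deformations come from
adding a constant bracket to the Poisson structure of \eqref{eq:BI}, a construction which does not
tell what other integrable deformations exist.

In this paper we find all of them in degree at most two, for every $k\geq2$. It follows easily from
the bi-Hamiltonian structure in \cite{EKV} that the larger family
\begin{equation}\label{eq:family}
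  \dot x_i=Q_i(x)+c_i^{(0)}+c_i^{(1)}H+c_i^{(2)}H^2\;,\qquad \sum_ic_i^{(d)}=0\quad(d=0,1,2)\;,
\end{equation}
is Liouville integrable. Our main result (Theorem \ref{thm:main}) is the converse: \emph{a vector
field of degree at most two, close to $Q$, is integrable if and only if an affine map close to the
identity transforms it into one of the systems \eqref{eq:family}.} We ask very little of an
integrable field. In some fixed region, however thin, each point should lie on an invariant torus
which is a graph over the unperturbed ones, and the rotation vector should be continuous. The theorem
also describes what happens without the second requirement: exactly one more family appears, and it
is given explicitly.

For deformations of lower order the smallness assumption can be removed (Theorem \ref{thm:global}).
For any real matrix $M$ and vector $a$, the system $\dot x=Q(x)+Mx+a$ has $k+1$ independent rational
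first integrals if and only if it is a translate of a system \eqref{eq:family} with $c^{(2)}=0$. The
same condition characterizes the survival of the tori far from the origin. In particular, non-zero
growth terms $\varepsilon_ix_i$ can never be added to \eqref{eq:EKV}.

The work which followed \cite{EKV} has produced many integrable Lotka-Volterra systems with
lower-order terms: the deformed reductions of \eqref{eq:BI} in \cite{EKV2}, the deformed cloned
systems in \cite{EKV3}, and systems with growth terms in \cite{CHK}; see also \cite{KMQ} for recent
homogeneous families. These results give sufficient conditions. For the interaction matrix of
\cite{CHK}, the question whether the known list is complete is raised in \cite{CKDB}. We do not know
of an earlier classification for \eqref{eq:BI}. In form, our theorem resembles the rigidity theorem
of Avila, De Simoi and Kaloshin for elliptic billiards \cite{ADK}; for the rigidity of the Toda
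lattice, see \cite{KKT}.

The proof starts from Poincar\'e's observation that integrability forces certain integrals over the
unperturbed periodic orbits to vanish (see \cite{Koz,MY}). Residues in complex time are also known to
obstruct the existence of complex analytic first integrals \cite{Koz,Yag}. We pass from the real
integrals to the residues by a monodromy argument on a hyperelliptic Jacobian, and we compute the
residues from Laurent solutions, as in Painlev\'e analysis \cite{AMV}.

Section \ref{sec:family} fixes the notation and proves that \eqref{eq:family} is integrable. The
Liouville tori of $Q$ and their frequencies are studied in Section \ref{sec:tori}. The monodromy
argument is given in Section \ref{sec:res} and is applied to infinitesimal deformations in Section
\ref{sec:inf}. The second family is constructed in Section \ref{sec:radial}, and the two theorems
are proved in Section \ref{sec:main}.

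\section{A larger family of integrable deformations}\label{sec:family}

Indices are taken modulo $n=2k+1$, and $k\geq2$ except in inductions. As in \cite[Section 6]{EKV}, we
relabel the variables by $g_j:=x_{(j-1)k+1}$ and define $f_j$ by $g_j=f_j+f_{j+1}$. Then
\begin{equation}\label{eq:Q}
  Q(g_j)=g_j(f_{j+1}-f_j)=g_j\sum_iA_{j,i}g_i\;,\qquad A_{j,j+i}=(-1)^{i+1}\quad(0<i<n)\;.
\end{equation}
The matrix $A$ is skew-symmetric and its kernel is spanned by $\one=(1,\dots,1)$. We write
$E=\sum g_j\partial/\partial g_j$ for the Euler field. Any vector $c$ with zero sum can be written as
$c_j=\beta_{j+1}-\beta_j$, where $\beta$ has zero sum; $c$ and $\beta$ will always be related in this
way. Let
\[
  G_j=\begin{pmatrix}g_j&\la+\beta_j\\1&0\end{pmatrix},\qquad
  \Omega_j=\begin{pmatrix}f_j&\la+\beta_j\\1&-f_j\end{pmatrix},\qquad L=G_n\cdots G_1\;.
\]
The equations of $Q+c$ read $\dot G_j=\Omega_{j+1}G_j-G_j\Omega_j$, so that $\dot L=[\Omega_1,L]$. We
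set
\[
  T^\beta:=\tr L=\sum_{m=0}^kK_m^\beta\la^{k-m}\;.
\]
This is the sum over all matchings of the $n$-cycle, an edge $(j-1,j)$ having weight $\la+\beta_j$
and an unmatched vertex $j$ having weight $g_j$. Thus $K_0^\beta=H$, and $K_m^\beta$ is homogeneous
of degree $2m+1$ when the $\beta_j$ are given degree two.

Let $\{g_i,g_j\}=A_{i,j}g_ig_j$, and let $\PB_\beta$ be the constant bracket whose non-zero entries
are given by $\{g_{j-1},g_j\}_\beta=\beta_j$. It is shown in \cite[Sections 4--6]{EKV} that $T^\beta$
is a Casimir of the Poisson pencil $\PB+\PB_\beta+\la\PB_\one$. Consequently the $K_m^\beta$ are in
involution for $\PB+\PB_\beta$ and for $\PB_\one$, and $Q+c=-\{\cdot\,,K_1^\beta\}_\one$.

When $\beta=0$ we drop it from the notation, and we write $G_j=G(g_j)$ and $K=(K_0,\dots,K_k)$. We
have $K_k=g_1\cdots g_n$ and
\begin{equation}\label{eq:merge}
  G(a)G(0)G(b)=\la G(a+b)\;,\qquad G(0)^2=\la\,\mathrm{Id}\;.
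\end{equation}

\begin{lem}\label{lem:fibers}
All fibers of $K:\bbC^n\to\bbC^{k+1}$ are non-empty and of pure dimension $k$.
\end{lem}
\begin{proof}
At each point of $K^{-1}(0)$ some $g_j$ vanishes. By \eqref{eq:merge}, on $g_j=0$ the polynomial $T$
is $\la$ times the corresponding polynomial in the $n-2$ variables $\dots,g_{j-1}+g_{j+1},\dots$. By
induction $\dim K^{-1}(0)=k$. By homogeneity and semicontinuity, all non-empty fibers have pure
dimension $k$. Hence $K$ is open and, by homogeneity, surjective.
\end{proof}

\begin{prp}\label{prp:family}
Let $c_1,\dots,c_n$ be polynomials in one variable with zero sum. Then $Q+c(H)$ is Liouville
integrable with respect to $\PB_\one$, with first integrals $K_0^{\beta(H)},\dots,K_k^{\beta(H)}$.
\end{prp}
\begin{proof}
The bracket $\PB_\one$ has rank $2k$, does not depend on $\beta$, and has $H$ as a Casimir. So the
involutivity and the formula $Q+c=-\{\cdot\,,K_1^\beta\}_\one$ survive the substitution
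$\beta=\beta(H)$. On a level set of $H$, the leading terms of $K_1^{\beta(H)},\dots,K_k^{\beta(H)}$
are the restrictions of $K_1,\dots,K_k$ to $H=0$. These are independent by Lemma \ref{lem:fibers}.
\end{proof}

\section{The Liouville tori and their frequencies}\label{sec:tori}

In this section $\beta=0$. Fix a value of $K$ for which $R:=T^2+4\la^n$ has simple roots; in
particular $K_k\neq0$. Let $\Gamma$ be the curve $y^2=R(\la)$, of genus $k$, and let
$J=\bbC^k/\Lambda$ be its Jacobian. The Abel map is based at $\infty$ and uses the forms
$\la^jd\la/y$, $0\leq j<k$. We denote by $W_d\subset J$ the image of the effective divisors of degree
$d$, and we put $\Theta=W_{k-1}$ and $U=(0,\dots,0,-1)$.

Let $O=(0,-K_k)\in\Gamma$ and $\delta=[O-\infty]$. The divisor of $T+y$ is $nO-n\infty$, and no
function has as its only pole a pole of odd order less than $n$ at $\infty$. So $\delta$ has order
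$n$. We put $\Theta^*=\bigcup_j(\Theta+j\delta)$.

By Mumford's theorem \cite[Chapter IIIa]{Mum}, $J\setminus\Theta$ is isomorphic to the variety of
pairs $(u,v\bmod u)$ of polynomials, with $u$ monic of degree $k$ and $v^2\equiv R\bmod u$. Such a
pair corresponds to the divisor $u=0$, $y=v$. If $P_{i,j}$ denotes the sum over the matchings of the
path $i,\dots,j$, then
\[
  L=\begin{pmatrix}P_{1,n}&\la P_{2,n}\\P_{1,n-1}&\la P_{2,n-1}\end{pmatrix}.
\]
So $u:=L_{21}$ and $v:=L_{11}-L_{22}$ define a point $\cA(g)\in J\setminus\Theta$. The relation
between the dressing chain and Mumford's system was established by Inoue and Yamazaki \cite{IY}. We
need it in the following form.

\begin{prp}\label{prp:jac}
The map $\cA$ identifies the fiber of $K$ with $J\setminus\Theta^*$, and $Q$ with the constant field
$U$. Its inverse is given by $g_j=\varphi(z-j\delta)$, where $\varphi=K_k/u(0)$.
\end{prp}
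\begin{proof}
We have $u(0)=g_1\cdots g_{n-1}$, so $g_0=\varphi(\cA(g))$. Let a tilde denote the effect of the
shift $g_j\mapsto g_{j+1}$. Then $L_{12}=\la\tilde u$ and $\tilde L_{11}=g_1\tilde u+L_{22}$. Hence
$R-v^2=4\la u\tilde u$ and $\tilde v\equiv-v\bmod\tilde u$; also $v(0)=K_k$. The zero divisor of
$y+v$ is therefore the sum of $O$, of the conjugate of the divisor $(u,v)$, and of the divisor
$(\tilde u,\tilde v)$. This gives $\cA(\tilde g)=\cA(g)-\delta$.

It follows that $\cA$ takes values in $J\setminus\Theta^*$ and that the stated formula is a left
inverse. This formula is regular on $J\setminus\Theta^*$, because $u(0)$ vanishes only on
$\Theta\pm\delta$. The image of $\cA$ is dense by Lemma \ref{lem:fibers}, so the formula is also a
right inverse.

Finally, the Lax equation gives $\dot u=v-2f_1u$. At a generic point the divisor
$\sum(\mu_a,y_a)$ therefore moves according to $\dot\mu_a=-y_a/u'(\mu_a)$, and Lagrange interpolation
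yields $\dot z=U$.
\end{proof}

Let $\cS\subset\bbR^{k+1}$ be the set of values with $K_0>0$ for which $R$ has $n$ distinct real
roots $e_1<\dots<e_n$. These roots are negative. We call the $k$ intervals $[e_{2a-1},e_{2a}]$ the
\emph{gaps}, and we put $\Lambda_0=\Lambda\cap\bbR^k$ and $\bbT^k=\bbR^k/\bbZ^k$.

\begin{prp}\label{prp:tori}
The set $\cS$ is connected. The part of the positive orthant where $R$ has simple roots has analytic
coordinates $(K,\theta)\in\cS\times\bbT^k$, in which $Q$ reads $\dot K=0$, $\dot\theta=\omega(K)$.
\end{prp}
\begin{proof}
Put $\la=-\xi^{-2}$ and $\Delta(\xi)=\xi^nT$, so that $\Delta^2-4=\xi^{2n}R$. If $K\in\cS$, then
$\Delta-2$ and $\Delta+2$ both have $n$ distinct real roots. Hence $T$ has $k$ distinct negative
roots, $K_k>0$, and $aK\in\cS$ for all $a\geq1$. Conversely, the polynomials $T$ with $K_0>0$ and $k$
distinct negative roots form a connected set, and multiplication by a large $a$ moves any compact
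subset of it into $\cS$. So $\cS$ is connected.

For positive $g$, $\Delta$ is the Floquet discriminant of the periodic Jacobi problem
$\phi_{j+1}+\phi_{j-1}=\xi g_j\phi_j$, and $\xi^{n-1}u$ is its Dirichlet polynomial. By Floquet
theory \cite[Chapter 7]{Tes}, the roots of $\Delta^2-4$ are real and each closed spectral gap
contains one Dirichlet eigenvalue. So if $R$ has simple roots, then $K\in\cS$ and $u$ has one root in
each gap.

For $K\in\cS$, the divisors with one point over each gap form a coset of $\bbR^k/\Lambda_0$ in
$J(\bbR)$, on which $\varphi$ is positive. The point $\delta$ is real and of odd order, so it lies in
$\bbR^k/\Lambda_0$. By Proposition \ref{prp:jac}, this coset is exactly the positive part of the
fiber. We take for $\theta$ the Abel map, normalized on the ovals over the gaps.
\end{proof}

The next proof adapts the technique of period-preserving deformations from finite-gap theory
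\cite{BK,GS}.

\begin{prp}\label{prp:twist}
The map $(H,\omega):\cS\to\bbR^{k+1}$ is a local diffeomorphism.
\end{prp}
\begin{proof}
Let $N$ be the real monic polynomial of degree $k$ for which $N\,d\la/y$ has zero integral over each
gap. By Riemann's bilinear relations, the other periods of this form are a fixed non-zero multiple of
the components of $\omega$. Put $M=2\la T'-nT$. The form
\[
  \frac{M\,d\la}{\la y}=d\log\frac{T+y}{T-y}
\]
also has zero integral over each gap. Since $M(0)\neq0$, every non-trivial real combination of
$\la N$ and $M$ is non-zero, so it changes sign in each gap. In particular $N$ has real roots. If
$\la N$ and $M$ had a common root, some non-trivial combination would have a double root there.
Removing the square factor would leave a polynomial of degree less than $k$ with $k$ sign changes.
Thus $\la N$ and $M$ are coprime.

Let $\partial$ be a directional derivative on $\cS$ with $\partial H=0$ and $\partial\omega=0$. The
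form
\[
  \partial(N/y)\,d\la=(R\,\partial N-NT\,\partial T)\,d\la/y^3
\]
is odd, is regular at $\infty$, and has no residues and no periods. So it equals $d(S/y)$ for a
polynomial $S$ of degree at most $k$, which gives $2NT\,\partial T\equiv SR'\bmod R$. Now
$\la R'\equiv TM$ and $T$ is invertible modulo $R$. Hence $R$ divides $2\la N\,\partial T-SM$, which
has degree at most $2k$ and is therefore zero. Then $\la N$ divides $S$, so $S=0$ and $\partial T=0$.
\end{proof}

It follows that the \emph{periodic} tori, on which all orbits are closed, are dense. So are the
\emph{non-resonant} tori, on which all orbits are dense.

\section{Laurent solutions and periodic orbits}\label{sec:res}

From now on we fix $\cU=\cV\times\bbT^k$, where $\cV\subset\cS$ is open and non-empty. We call a
function $F$ \emph{balanced} if $\oint F\,dt=0$ along every periodic orbit of $Q$ in $\cU$. We show in
this section that the residues of a balanced polynomial are first integrals.

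We first describe the solutions in which $g_{-1}$ and $g_1$ have a pole. Put
\[
  \zeta=1/g_1\;,\quad s=g_{-1}+g_1\;,\quad w=g_{-1}g_0g_1\;,\quad\sigma=g_2-g_3+\dots-g_{n-2}\;,
\]
and use $\zeta,s,g_2,\dots,g_{n-2},w$ as coordinates, so that $g_0=w\zeta^2/(s\zeta-1)$. The symbol
$\flat$ refers to the system of dimension $n-2$ in the variables $s,g_2,\dots,g_{n-2}$. From
\eqref{eq:Q} we get
\begin{equation}\label{eq:chart}
\begin{gathered}
  \dot g_1=g_1(\sigma+g_{-1}-g_0)\;,\qquad\dot\zeta=1+O(\zeta)\;,\qquad\dot w=\sigma w\;,\\
  \dot s=Q^\flat(s)+O(w\zeta)\;,\qquad\dot g_j=Q^\flat(g_j)+O(w\zeta)\quad(2\leq j\leq n-2)\;.
\end{gathered}
\end{equation}
Thus $Q$ is regular near $D:=\{\zeta=0\}\cong\bbC^{n-1}$ and transverse to it. Each point of $D$
determines a Laurent solution, with $g_{\pm1}=\pm1/t+O(1)$ and $g_0=O(t^2)$. For a polynomial $F$, the
residue at $t=0$ of $F(g(t))\,dt$ is a polynomial $\Res F$ on $D$.

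As $\zeta\to0$, the product $G(g_1)G(g_0)G(g_{-1})$ tends to $\la G(s+w/\la)$. So on $D$ we have
$T=\la T^\flat(s+w/\la,g_2,\dots,g_{n-2})$, and in particular
\begin{equation}\label{eq:KD}
  K_1=K_1^\flat+w\;,\qquad K_k=wg_2\cdots g_{n-2}\;,\qquad K|_{w=0}=(K^\flat,0)\;.
\end{equation}

\begin{lem}\label{lem:D}
All fibers of $K:D\to\bbC^{k+1}$ are non-empty and of pure dimension $k-1$. The subspace
$g_2=g_3=0$ is mapped onto $\{K_k=0\}$, and the subspace $w=g_2=0$ onto $\{K_{k-1}=K_k=0\}$.
\end{lem}
\begin{proof}
For $k=1$ the map is $(s,w)$. In general, a point of the zero fiber has $w=0$ or some $g_j=0$. On
$w=0$ we apply Lemma \ref{lem:fibers} to $K^\flat$. On $g_j=0$, \eqref{eq:merge} reduces the map to
the one for $k-1$, with one free variable. So the zero fiber has dimension $k-1$, and we conclude as
in Lemma \ref{lem:fibers}. The last assertions follow from \eqref{eq:merge} and the surjectivity in
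lower dimension.
\end{proof}

\begin{prp}\label{prp:key}
If a polynomial $F$ is balanced, then $\Res F\in\bbC[K_0,\dots,K_k]$.
\end{prp}

The proof needs two lemmas. For $K\in\cV$ we view $F$ as a meromorphic function on $J$ with poles in
$\Theta^*$. Then $r(z):=\Res_{t=0}F(z+tU)\,dt$ defines a rational function on $\Theta$. Let
$B=\bbC^k/\bbC U$. Let $W^\circ\subset W_{k-2}$ be the connected open set given by the divisors
$\sum_{a=1}^{k-2}(\mu_a,y_a)$ with distinct finite $\mu_a$ and with $y_a\neq0$. For $k=2$ it is the
single point $0$.

\begin{lem}\label{lem:theta}
No flow line of $U$ lies in $\Theta$, and $U$ is transverse to $\Theta$ off $W_{k-2}$. Near a point of
$W^\circ$, the local projection $\Theta\to B$ is a cyclic triple cover, ramified along $W^\circ$. The
tangent hyperplane to its branch locus determines the set $\{\mu_a\}$.
\end{lem}
\begin{proof}
A point of the smooth stratum $W_d\setminus W_{d-1}$ is given by a unique divisor
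$\sum_{a=1}^d(\mu_a,y_a)$, which contains no conjugate pair. The conormal space at this point consists
of the forms $q\,d\la/y$ with $\deg q<k$ and $q$ divisible by $\prod(\la-\mu_a)$. For $d<k$ we can
take $\deg q=k-1$, and then the form does not vanish on $U$. So $U$ is nowhere tangent to a stratum
of $\Theta$, which proves the first assertion.

Near a point of $W^\circ$, coordinates on $\Theta$ are given by the $\mu_a$ and by the local parameter
$\xi$ of one more point near $\infty$. The projection immerses $W^\circ$ as a hypersurface with
conormal $\prod_{a=1}^{k-2}(\la-\mu_a)\,d\la/y$. The extra point adds a vector which is $O(\xi^3)$, and
on which this conormal has order exactly three in $\xi$. The other assertions follow.
\end{proof}

Let $\psi$ be a generator of the deck group of this triple cover. Since $W^\circ$ is connected, the
identity $r\circ\psi=r$ holds either near all points of $W^\circ$ or near none.

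\begin{lem}\label{lem:mono}
If $F$ is balanced, then $r\circ\psi=r$ for all $K\in\cV$.
\end{lem}
\begin{proof}
\emph{Step 1: choice of the torus.} Locally, $r\circ\psi-r$ is meromorphic in $(K,\mu_a,\xi)$, so it
suffices to treat a dense set of $K$. In the coordinates $\theta$, the lattices
$\Lambda_0\subset\Lambda_1:=\Lambda_0+\bbZ\delta$ are independent of $K$. Choose a basis in which they
are $n\bbZ\oplus\bbZ^{k-1}\subset\bbZ^k$. The vectors $(nm_1,\pm p,m_3,\dots,m_k)$, with $p$ a prime
not dividing $nm_1$, have dense directions. By Proposition \ref{prp:twist} we may therefore assume
that, for some $\tau>0$, the vector $\tau U$ lies in $\Lambda_0$ and is primitive in $\Lambda_1$. Then
\begin{equation}\label{eq:sep}
  tU\in j\delta+\Lambda\ \text{ for some }t\in\bbC\quad\Longrightarrow\quad j\equiv0\bmod n\;.
\end{equation}
Indeed, adding the conjugate relation gives $(t+\bar t)U\in2j\delta+\Lambda_0$. This vector is then
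an integer multiple of $\tau U$, so $2j\delta\in\Lambda_0$.

Write $\bbC^k/\bbZ\tau U=B\times C$, where $C=\bbC/\tau\bbZ$ has the time $t$ as coordinate. The group
$\mathcal G=\{t\in C\mid tU\in\Lambda\}$ is either trivial or generated by an element $\tau'$ with
$\im\tau'>0$. Let $\cP_j\subset B\times C$ be the preimage of $\Theta+j\delta$; we call its points
\emph{poles}. Each $\cP_j$ is irreducible, since $\Gamma^{k-1}\to J$ is surjective on fundamental
groups.

For each $z\in J$, some closed curve $z+(\bbR+ia)U$ with $0<a<1$ misses $\Theta^*$. By compactness of
$J$, its distance to $\Theta^*$ can be bounded below uniformly in $z$. Hence there is a radius such
that over every ball of this radius in $B$, called a \emph{small ball}, there are arbitrarily high and
arbitrarily low circles $\im t=\mathrm{const}$ free of poles. Between two such circles, each $\cP_j$
is a finite branched cover of the ball. In particular, as $B$ is connected, $\cP_0$ projects onto $B$.

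\emph{Step 2: transport of contours.} Call $b\in B$ \emph{generic} if no pole over $b$ comes from a
translate $W_{k-2}+j\delta$ or lies on two of the $\cP_j$. The other points lie in a countable union
of local analytic hypersurfaces, so paths can be perturbed to avoid them. Poles can be followed along
any generic path.

A \emph{cut} at a generic point $b$ is a function $h$ from the poles over $b$ to $\{0,1\}$, equal to
$1$ when $\im t\gg0$ and to $0$ when $\im t\ll0$. It defines a holomorphic germ at $b$,
\[
  \Phi_h=\int_{\im t=a}F\,dt-2\pi i\sum_{\im p>a}(1-h(p))\Res_pF\,dt\qquad(a\ll0)\;.
\]
Transporting $h$ along a generic path continues $\Phi_h$ analytically. On the poles in $\cP_0$ we
define $\hat h=h$ if $\mathcal G$ is trivial, and otherwise
\[
  \hat h(p)=\sum_{m<0}h(p+m\tau')-\sum_{m\geq0}\bigl(1-h(p+m\tau')\bigr)\;.
\]

A generic real orbit on the Liouville torus gives a cut $h_0$, equal to $1$ exactly above the orbit.
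The germ $\Phi_{h_0}$ vanishes on a translate of $\bbR^{k-1}$, because $F$ is balanced, so it is zero.
Moreover $\hat h_0$ is not constant. If $\mathcal G$ is trivial, this is because the poles in $\cP_0$
are symmetric about the real orbit. Otherwise, $\hat h_0(p+\tau')=\hat h_0(p)+1$.

\emph{Step 3: local monodromy.} Assume that $r\circ\psi\neq r$. We claim that if $\Phi_h=0$, then
$\hat h$ is unchanged by transport along any generic loop in a small ball. Choose two pole-free
circles over the ball, with $h=1$ above the upper one and $h=0$ below the lower one. Only the finite
covers between these circles matter. Their monodromy is generated by lassos around general points of
the branch hypersurface. So it suffices to consider a small circle around such a point $b$.

The ramification points over $b$ come from translates of $W^\circ$. Let $z\in W^\circ+j\delta$ and
$z'\in W^\circ+j'\delta$ be two of them. As $b$ is general, their local branch loci coincide. By Lemma
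\ref{lem:theta} they have the same $\mu_a$, so that
\[
  z'-z=(j'-j)\delta-2\sum_{a\in I}[(\mu_a,y_a)-\infty]
\]
for some index set $I$. This difference moves only in the direction $U$ when $z$ varies. The
derivative of the $a$-th summand is proportional to $(1,\mu_a,\dots,\mu_a^{k-1})$, so $I$ is empty. By
\eqref{eq:sep}, $j=j'$. Thus the ramification points over $b$ belong to one $\mathcal G$-orbit in one
$\cP_j$.

If $j\neq0$, then $\hat h$ does not change. If $j=0$, the new cut $h'$ arises from $h$ by permuting
cyclically its values on a triple $p_1,p_2,p_3$ and on each $\mathcal G$-translate of this triple (on
the translates outside the two circles $h$ is constant). Since $\Phi_{h'}=\Phi_h=0$,
\[
  \sum_{a=1}^3\bigl(\hat h'(p_a)-\hat h(p_a)\bigr)\,r(p_a)=0
\]
identically. The three integer coefficients add up to zero. If they were not all zero, this relation
and its cyclic permutations, obtained by continuation, would give $r(p_1)=r(p_2)=r(p_3)$, against our
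assumption. This proves the claim.

\emph{Step 4: conclusion.} Since $B$ is simply connected, subdividing a homotopy writes every generic
loop as a product of conjugates of generic loops in small balls. So $\hat h_0$ is invariant under all
generic loops. These act transitively on a fiber of the irreducible set $\cP_0$. Hence $\hat h_0$ is
constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:key}]
Let $K\in\cV$ be non-resonant, so that every open piece of $\bbC U$ is Zariski dense in $J$. We show
that $r$ is constant. If not, the constructible set
\[
  \mathcal R=\{(z,z')\in\Theta\times\Theta\mid r(z)=r(z')\}
\]
has dimension at most $2k-3$. Write $\psi(z)=z+t(z)U$. The function $t$ vanishes on $W^\circ$ but not
identically, so it is an open map with level sets of dimension $k-2$. By Lemma \ref{lem:mono}, the
difference map $\mathcal R\to J$ has fibers of dimension at least $k-2$ over a Zariski dense set.
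Hence $\dim\mathcal R\geq2k-2$, which is absurd.

The Laurent solution through a point $q\in D$ over $K$ corresponds to a line $z(q)+tU$ in $J$. We have
$z(q)\in\Theta$, since $u(0)=K_k/g_0\to\infty$ as $t\to0$. The map $q\mapsto z(q)$ is holomorphic and
injective on a fiber of pure dimension $k-1$, so $\Res F(q)=r(z(q))$ on a dense subset of this fiber.
Thus $\Res F$ is constant on the fibers over a Zariski dense set of values, and is therefore a
rational function of $K$. Write it in lowest terms. If the denominator were not constant, a
hypersurface of $D$ would be mapped into the common zeros of numerator and denominator. This is
excluded by Lemma \ref{lem:D}.
\end{proof}

Since $\cU$ is invariant under the cyclic shift of the indices, the proposition also applies at the
poles of $g_{i-1}$ and $g_{i+1}$, for every $i$.

\section{The infinitesimal deformations}\label{sec:inf}

Let $\fX$ be the space of real vector fields $Y=\sum Y_j\,\partial/\partial g_j$ of degree at most
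two. Let $\fT\subset\fX$ be the subspace of the fields
\begin{equation}\label{eq:T}
  [Q,Z]+c(H)+\ell E\;,
\end{equation}
where $Z$ is an affine vector field, $\ell$ is an affine function, and the $c_j$ are polynomials of
degree at most two with zero sum.

A polynomial $\phi$ on $D$ extends uniquely to a first integral $\hat\phi$ of $Q$ near $D$. For
$Y\in\fX$, the formula $V(\phi):=\Res Y(\hat\phi)$ defines a polynomial vector field $V$ on $D$, which
we call the \emph{residue field} of $Y$. Give $w$ weight three and the other coordinates of $D$ weight
one; on $D$, the letter $E$ denotes the weighted Euler field. If the components of $Y$ are homogeneous
of degree $d$, then $V$ lowers weights by $2-d$.

On the invariant hyperplane $g_0=0$ we use the coordinates $s,g_2,\dots,g_{n-2}$ and
$p:=f_1=-f_0=g_1-(s+\sigma)/2$. On it, $[Q,Z]_0=Q(Z_0)-2pZ_0$.

\begin{lem}\label{lem:V}
Let $Y\in\fX$.
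\begin{enumerate}
\item On $g_0=0$ one can write uniquely $Y_0=Q(Z_0)-2pZ_0+\gamma$, where $Z_0$ is affine and $\gamma$
is a polynomial of degree at most two in $s,g_2,\dots,g_{n-2}$.
\item On $w=0$ one has $V(w)=-Q^\flat(\gamma)$.
\item The residue fields of $[Q,Z]$ and of $c(H)$ vanish, even if $\sum c_j\neq0$. That of $\ell E$ is
a constant multiple of $E$.
\item The field \eqref{eq:T} determines $Z$, $c$ and $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:chart}, on $g_0=0$ the polynomial $\dot p+p^2$ does not involve $p$. For
$Z_0=ap+b(s,g_2,\dots,g_{n-2})$, the terms of $Q(Z_0)-2pZ_0$ which involve $p$ are therefore
$-3ap^2-2bp$. This gives (1).

(2) Since $w=0$ is invariant, $\hat w=g_0\nu$ with $\nu=g_{-1}g_1(1+O(\zeta))$. Along the Laurent
solutions with $w=0$ we have $\dot\nu=-2p\nu$ and $p=1/t+O(t)$, so $\nu=-t^{-2}(1+O(t^2))$. Also
$Y(\hat w)=\nu Y_0=(\nu Z_0)^\cdot+\nu\gamma$, whose residue is $-Q^\flat(\gamma)$.

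(3) The function $[Q,Z](\hat\phi)=Q(Z\hat\phi)$ is a derivative. For a constant field, $V$ lowers
weights by two, so it is a multiple of $\partial/\partial w$ with a coefficient independent of $w$. It
vanishes by (2). Multiplying $Y$ by $H$ multiplies $V$ by $H$. For $\ell E$, homogeneity gives
$V=(\Res\ell)E$.

(4) Suppose that \eqref{eq:T} is zero. By (1) and its shifts, $c=0$ and $Z_j=z_jg_j$ with constants
$z_j$. For such a field
\begin{equation}\label{eq:diag}
  [Q,Z]_j=-g_j\sum_iA_{j,i}z_ig_i\;.
\end{equation}
So $\ell=\sum_iA_{j,i}z_ig_i$ for every $j$. As $A_{j,j}=0$, we get $\ell=0$ and then $Z=0$.
\end{proof}

\begin{lem}\label{lem:solve}
Suppose that the residue fields of $Y\in\fX$ and of all its cyclic shifts are constant multiples of
$E$. Then $Y-\alpha(H)\one\in\fT$ for some polynomial $\alpha$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:V}(2), $\gamma$ is a first integral of $Q^\flat$. In each coordinate plane the
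orbits of $Q^\flat$ lie on the lines $H=\mathrm{const}$, so there $\gamma$ is a polynomial in $H$.
Comparing on the axes, it is the same polynomial in all these planes. A polynomial of degree at most
two is determined by its restrictions to the coordinate planes, so $\gamma=c_0(H)$. Doing this for
every index and subtracting $[Q,Z]+c(H)$, with $\sum c_j$ arbitrary, we may assume by Lemma
\ref{lem:V}(3) that
\[
  Y_j=g_j\Bigl(\varepsilon_j+\sum_ia_{j,i}g_i\Bigr)\;.
\]
The constant term of $V(H)$ is $\varepsilon_1-\varepsilon_{-1}$, and it vanishes. Shifting, all
$\varepsilon_j$ are equal. After subtracting a field $\ell E$ we have $\varepsilon_j=0$ and
$a_{j,j}=0$ for all $j$.

Put $S=a_{1,-1}+a_{-1,1}$. By \eqref{eq:chart}, $\Res(g_{-1}g_1)=-\sigma$, so
\[
  V(H)=\sum_{j=2}^{n-2}\bigl(a_{1,j}-a_{-1,j}+a_{j,1}-a_{j,-1}-(-1)^jS\bigr)g_j\;.
\]
This does not involve $s$, hence $V=0$. Next, for $2\leq j\leq n-2$ we have
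$\hat g_j=g_j-\zeta Q^\flat(g_j)+O(\zeta^2)$. Along the Laurent solutions, $Y(\zeta)=O(1)$ and
$Y(s)=-St^{-2}+O(t^{-1})$, while $Y(w)$ and the $Y(g_j)$ are $O(t^{-1})$. Since
$\partial Q^\flat(g_j)/\partial s=(-1)^{j+1}g_j$, we find
\begin{equation}\label{eq:Vg}
  0=V(g_j)=\bigl(a_{j,1}-a_{j,-1}-(-1)^jS\bigr)g_j\;.
\end{equation}
Comparing the last two formulas and shifting, $a_{i+1,j}=a_{i-1,j}$ whenever
$j\notin\{i-1,i,i+1\}$. So $a_{j+m,j}$, for $0<m<n$, depends only on $j$ and on the parity of $m$. By
subtracting a field \eqref{eq:diag}, we make it a number $a_j$ independent of $m$. Then
$0=V(K_k)=2k(a_1-a_{-1})K_k$, so all $a_j$ are equal. Finally \eqref{eq:Vg} gives $S=0$, so they all
vanish.
\end{proof}

For a vector $\beta$, we write $\partial_\beta K_m=\sum_j\beta_j\,\partial K_m^b/\partial b_j|_{b=0}$.
The last term in \eqref{eq:F} below is a second-order obstruction, which will separate the two
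families of deformations.

\begin{prp}\label{prp:inf}
Let $Y\in\fX$, let $\ell=\sum\ell_jg_j$ with $\sum\ell_j=0$, and let $\beta_1,\dots,\beta_n$ be
polynomials in $H$ with zero sum. Suppose that the polynomials
\begin{equation}\label{eq:F}
  F_m=HY(K_m)-(2m+1)K_mY(H)+H\ell\,\partial_\beta K_m\;,\qquad1\leq m\leq k\;,
\end{equation}
are balanced. Then $\ell=0$ or $\beta=0$, and $Y\in\fT$.
\end{prp}
\begin{proof}
By Proposition \ref{prp:key}, $\Res F_m\in\bbC[K]$. We will use that $Q^\flat(\gamma)$ vanishes on the
coordinate axes, which consist of equilibria of $Q^\flat$.

\emph{Step 1: $\ell=0$ or $\beta=0$.} On $g_0=0$ we have
$\partial_\beta K_k=(\beta_0g_1+\beta_1g_{-1})g_2\cdots g_{n-2}$. Together with \eqref{eq:KD}, this
shows that $\Res F_k$ vanishes on $w=g_2=0$. By Lemma \ref{lem:D} it vanishes wherever
$K_{k-1}=K_k=0$, in particular on $w=s=0$. Along the solutions with $w=s=0$, the product
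$\Pi=g_1g_2\cdots g_{n-2}$ satisfies $\dot\Pi=-g_1\Pi$, so $\Res(g_1\Pi)=0$. On $w=s=0$ we get
\[
  0=\Res F_k=-Hg_2\cdots g_{n-2}\Bigl(Q^\flat(\gamma)+c_0\sum_{j=2}^{n-2}\ell_jg_j\Bigr)\;.
\]
Restricting the last factor to the axes and shifting, we obtain $c_i\ell_j=0$ unless
$j\in\{i-1,i,i+1\}$.

Suppose that $\ell$ and $c$ are both non-zero. Having zero sum, each has at least two non-zero
entries. As $n\geq5$, both are supported on the same pair of adjacent indices. After a shift and a
rescaling, $\ell=g_1-g_2$ and $c_1=-c_2\neq0$. Then $\partial_\beta K_1$ is the sum of a polynomial in
$H$ and of $c_1(H)(g_3+g_5+\dots+g_n)$. As $\Res\ell=1$, it follows that
\[
  HV(K_1)-3K_1V(H)+Hc_1(H)(g_3+g_5+\dots+g_{n-2})\in\bbC[K]\;.
\]
On the $s$-axis and on the $g_3$-axis we have $K=(H,0,\dots,0)$ and $dK_1^\flat=0$, so that
$V(K_1)=V(w)=0$. The above function equals $0$ on the first axis and $H^2c_1(H)$ on the second, a
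contradiction.

\emph{Step 2: $V$ is a multiple of $E$.} By Step 1, the field $\tilde V=HV-V(H)E$ maps each $K_m$ into
$\bbC[K]$. By \eqref{eq:KD}, $\tilde V(K_k)$ vanishes on $g_2=g_3=0$, so by Lemma \ref{lem:D} it lies
in $K_k\bbC[K]$. Hence $K_k$ divides $V(K_k)$, which means that $w\mid V(w)$ and $g_j\mid V(g_j)$.

On $w=0$ we have $K_{k-1}=sg_2\cdots g_{n-2}$. So $\tilde V(K_{k-1})$ vanishes on $w=g_2=0$ and
therefore, as in Step 1, on $w=s=0$. As $V(s)$ has weight at most one, $s\mid V(s)$. Since $V$ does
not raise weights, it is a diagonal linear field.

Now $\tilde V(K_k)/K_k=\mathrm{const}\cdot H-nV(H)$ lies in $\bbC[K]$, so $V(H)$ is a multiple of $H$.
Thus $V=aE+bw\,\partial/\partial w$, and $\tilde V(K_1)=bHw$ is a linear combination of $H^4$ and
$H(K_1^\flat+w)$. As $K_1^\flat$ is not a multiple of $H^3$, we have $b=0$.

\emph{Step 3.} By Lemma \ref{lem:solve}, $Y$ is the sum of a field \eqref{eq:T} and of
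$\alpha(H)\one$. The former contributes a time derivative to $F_k$. This is clear for $[Q,Z]$ and for
multiples of $E$, and for $c(H)$ it follows by differentiating $(Q+c)(K_k^\beta)=0$ at $\beta=0$. The
latter contributes
\[
  \alpha(H)K_k\Bigl(H\sum_jg_j^{-1}-n^2\Bigr)\;.
\]
By the Cauchy-Schwarz inequality, the last factor is positive on every non-constant orbit in the
positive orthant. So $\alpha=0$.
\end{proof}

\section{The radial deformations}\label{sec:radial}

We now consider the fields
\begin{equation}\label{eq:radial}
  Q+H^2c+\ell E\;,\qquad\ell=\varepsilon+\sum_j\kappa_jf_j\;,
\end{equation}
where $c_j=\beta_{j+1}-\beta_j$, $\kappa_j$ and $\varepsilon$ are small constants. Put $\bar g=g/H$
and $d\bar t=H\,dt$. Then \eqref{eq:radial} becomes
\begin{equation}\label{eq:skew}
  \frac{d\bar g}{d\bar t}=Q(\bar g)+c\;,\qquad
  \frac{dH}{d\bar t}=\varepsilon+H\sum_j\kappa_jf_j(\bar g)\;.
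\end{equation}
We call \eqref{eq:radial} \emph{admissible} if
\begin{equation}\label{eq:adm}
  \varepsilon=0\qquad\text{and}\qquad\sum_{j\,:\,\beta_j=\beta_i}\kappa_j=0\quad\text{for every }i\;.
\end{equation}

For $g$ in a compact subset of the positive orthant and for small $\la$ and $\beta$, the equations
$\rho_j=g_j+(\la+\beta_j)/\rho_{j-1}$ have a unique $n$-periodic solution close to $g$, analytic in
all variables. Put $\eta_j(\la)=f_j+(\la+\beta_j)/\rho_{j-1}$. The vector $(\rho_{j-1},1)^\top$ spans
a simple eigenline of $G_{j+n-1}\cdots G_j$, and by the Lax equations this line is transported by
$\Omega_j$. This says that $(Q+c)(\log\rho_j)=\eta_{j+1}-\eta_j$. Since $f_j=\eta_j(-\beta_j)$,
\begin{equation}\label{eq:chi}
  \sum_j\kappa_jf_j=\sum_j\kappa_j\eta_1(-\beta_j)+(Q+c)(\chi)\;,\qquad
  \chi:=\sum_{j=1}^n\kappa_j\log(\rho_1\cdots\rho_{j-1})\big|_{\la=-\beta_j}\;.
\end{equation}
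Under \eqref{eq:adm} the first sum on the right vanishes, and \eqref{eq:skew} gives the following
result.

\begin{prp}\label{prp:radial}
An admissible field has the first integrals $He^{-\chi(\bar g)}$ and $K_m^\beta(\bar g)$,
$1\leq m\leq k$.\qed
\end{prp}

The next lemma will show that admissibility is necessary. For $\beta=0$, write
$\eta_1=\sum_m\eta^{[m]}\la^m$. Let $\bar\cU$ be the radial projection of $\cU$ to the simplex $H=1$.

\begin{lem}\label{lem:indep}
No non-trivial finite linear combination of the $\eta^{[m]}$ has zero integral along all periodic
orbits of $Q$ in $\bar\cU$.
\end{lem}
\begin{proof}
Let $\eta$ be such a combination, and let $m$ be the largest index occurring in it. The mean of $\eta$
over a Liouville torus is analytic in $K$ and vanishes on the periodic tori in $\bar\cU$. By
Propositions \ref{prp:tori} and \ref{prp:twist}, it vanishes on all Liouville tori in the simplex.
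Since $Q$ preserves Lebesgue measure on the simplex and almost all tori are non-resonant,
$\int K_k^a\eta=0$ whenever this integral over the simplex converges absolutely.

We have $\eta^{[0]}=f_1$, whose mean over the simplex is $1/2n$. So $m\geq1$. Expand the continued
fraction $\eta_1=f_1+\la/(g_0+\la/(g_{-1}+\cdots))$. For $i\geq1$, the function
$(-1)^{i-1}g_0\eta^{[i]}$ is a homogeneous polynomial of degree $i-1$ in the quantities
$1/(g_jg_{j-1})$. Its coefficients are non-negative, and it contains the monomial
$(g_0g_{-1})^{1-i}$. Hence $\int K_k^a\eta^{[i]}$ converges absolutely for $a>i-1$ and is unbounded as
$a\downarrow i-1$. Letting $a\downarrow m-1$ gives a contradiction.
\end{proof}

\section{Classification of the integrable deformations}\label{sec:main}

Fix non-empty open sets $\cV\Subset\cV^+\Subset\cS$, and let $\cU=\cV\times\bbT^k$ as before. We say
that $X\in\fX$ \emph{keeps the tori} if every point of $\cU$ lies on an $X$-invariant torus which is
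the graph of a continuous map $\bbT^k\to\cV^+$. We say that $X$ is \emph{integrable} if, in addition,
the rotation vector $\lim_{t\to\infty}\theta(t)/t$ exists and is continuous on $\cU$. By the
action-angle theorem, this holds whenever $X$ is Liouville integrable, for any Poisson structure, and
its regular Liouville tori cover $\cU$ and are such graphs.

Choose a complement $\mathfrak C$ of $\fT$ in $\fX$. By Lemma \ref{lem:V}(4) and the inverse function
theorem, every $X\in\fX$ near $Q$ can be written uniquely as
\begin{equation}\label{eq:slice}
  X=\Psi_*\bigl(Q+c(H)+\ell E+Y\bigr)\;.
\end{equation}
Here $\Psi$ is an affine map near the identity, $c$ and $\ell$ are as in \eqref{eq:T} and small, and
$Y\in\mathfrak C$ is small.

\begin{teo}\label{thm:main}
Let $k\geq2$. For every $X$ in a sufficiently small neighborhood of $Q$ in $\fX$, written as in
\eqref{eq:slice}, the following holds.
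\begin{enumerate}
\item $X$ is integrable if and only if $Y=0$ and $\ell=0$. In that case $X$ is the image under $\Psi$
of a system \eqref{eq:family}, and it is Liouville integrable on $\bbR^n$ with polynomial first
integrals.
\item $X$ keeps the tori if and only if it is integrable or $\Psi^{-1}_*X$ is an admissible field
\eqref{eq:radial}.
\end{enumerate}
\end{teo}
\begin{proof}
For the fields listed, Propositions \ref{prp:family} and \ref{prp:radial} give first integrals which
are $C^1$-close on $\cV^+\times\bbT^k$ to $K$, respectively to $H$ and the $K_m/H^{2m+1}$. Their level
sets through $\cU$ are graphs. When $\ell=0$ they are regular Liouville tori. So the conditions are
sufficient.

For the converse, consider a sequence of fields $X\to Q$ which keep the tori. We pass to subsequences
freely and omit the index. Put $\tilde X=\Psi^{-1}_*X$.

\emph{Step 1: all periodic orbits persist.} Let $(K^*,\theta^*)\in\cU$ lie on an orbit of $Q$ of
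period $\tau$, so that $\tau\omega(K^*)\in\bbZ^k$. By Proposition \ref{prp:twist} and the implicit
function theorem, there are values $K\to K^*$ such that $\theta$ increases by exactly
$\tau\omega(K^*)$ in time $\tau$ along the $X$-orbit of $(K,\theta^*)$. This orbit lies on a graph over
$\theta$, so it is closed. Thus every periodic orbit of $Q$ in $\cU$ is a limit of periodic orbits of
$\tilde X$ with the same period.

\emph{Step 2: reduction to the two families.} The functions $I_m=K_m^{\beta(H)}/H^{2m+1}$ are first
integrals of $Q+c(H)$. Put $\hat\beta=H\beta'(H)-2\beta(H)$. By the homogeneity of $K_m^\beta$,
\begin{equation}\label{eq:Im}
  \tilde X(I_m)=Y(I_m)+\frac{\ell}{H^{2m+1}}\sum_j\hat\beta_j\frac{\partial K_m^\beta}{\partial\beta_j}\;,
  \qquad\tilde X(\log H)=\ell+\frac{Y(H)}H\;.
\end{equation}
Both expressions have zero integral along the orbits of Step 1. Suppose that
$\epsilon:=\|Y\|+\|\ell\|\,\|\hat\beta\|$ is non-zero along the sequence, and let
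$Y/\epsilon\to Y_\infty\in\mathfrak C$.

If $\|\ell\|\,\|\hat\beta\|/\epsilon\to0$, then $Y_\infty\neq0$. Divide the first formula in
\eqref{eq:Im} by $\epsilon$ and pass to the limit. We find that the polynomials \eqref{eq:F} for
$Y_\infty$, without their last term, are balanced. By Proposition \ref{prp:inf}, $Y_\infty\in\fT$,
which is impossible.

Otherwise we may assume that $\ell/\|\ell\|\to\ell_\infty\neq0$ and
$\|\ell\|\hat\beta/\epsilon\to\beta_\infty\neq0$. Then $\|Y\|=o(\|\ell\|)$, and the second formula in
\eqref{eq:Im} shows that $\ell_\infty$ is balanced. By \eqref{eq:Q}, the mean of $g$ over a periodic
orbit lies in $\ker A$, so it equals $H\one/n$. Hence $\ell_\infty$ vanishes on $\bbR\one$, that is,
it is linear and its coefficients have zero sum. The first formula shows that the polynomials
\eqref{eq:F} for $(Y_\infty,\ell_\infty,\beta_\infty)$ are balanced. This again contradicts
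Proposition \ref{prp:inf}.

So eventually $Y=0$, and $\ell=0$ or $\hat\beta=0$. In the latter case $\tilde X$ has the form
\eqref{eq:radial}. We assume this from now on, and we use the notation of Section \ref{sec:radial}.

\emph{Step 3: admissibility.} Along the orbits of $\tilde X$ through $\Psi^{-1}(\cU)$, the function
$H$ stays between two positive constants for all times. Comparing two initial points on one ray, we
see from \eqref{eq:skew} that $e(\bar t):=\exp\int_0^{\bar t}\sum\kappa_jf_j(\bar g)$ is bounded on
$\bbR$. The function $H/e$ is positive on $\bbR$ and has derivative $\varepsilon/e$. So
$\varepsilon=0$.

By \eqref{eq:skew} and \eqref{eq:chi}, the function $\sum\kappa_j\eta_1(-\beta_j)$ now has zero
integral along the radial projections of the orbits of Step 1. If \eqref{eq:adm} fails, it is a
non-trivial combination of the divided differences $\eta_1[\la_0,\dots,\la_m]$, $m<n$, where
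$\la_0,\la_1,\dots$ are the distinct values among the $-\beta_j$. Since $\beta\to0$, these divided
differences tend to $\eta^{[m]}$. Normalizing the coefficients and passing to the limit contradicts
Lemma \ref{lem:indep}. So $\tilde X$ is eventually admissible, which proves (2).

\emph{Step 4: the rotation vector.} It remains to exclude a sequence of integrable fields for which
$\tilde X$ is admissible and $\kappa\neq0$. Let $\omega_c$ be the frequency vector of $Q+c$ on the
simplex, and let $\langle\cdot\rangle$ denote the mean along its orbits. Since $He^{-\chi}$ is
conserved and $dt=d\bar t/H$, the rotation vector of $\tilde X$ is
\[
  He^{-\chi}\,\omega_c\big/\langle e^{-\chi}\rangle\;.
\]
Rotation vectors are unchanged by $\Psi$ and by a small change of the angle coordinates. So
$\langle e^{-\chi}\rangle$ is continuous. By Proposition \ref{prp:twist}, $\omega_c$ is a local
coordinate on the set of tori in question, for small $c$. On the dense set of non-resonant tori,
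$\langle e^{-\chi}\rangle$ is the mean over the torus. Hence it is constant on every torus.

Each periodic torus of $Q$ in $\bar\cU$ is a limit of tori of $Q+c$ with the same frequencies. Along
the sequence, $\chi/\|\kappa\|$ tends to a linear combination $\chi_\infty$ of the $\log g_j$, and
$Q(\chi_\infty)\neq0$ by \eqref{eq:chi}. Expanding $e^{-\chi}$ to first order, we see that the mean of
$\chi_\infty$ is the same on all orbits of each periodic torus in $\bar\cU$. The flow of
$\{\cdot\,,K_m\}$ permutes these orbits. So $\{\chi_\infty,K_m\}$ has zero mean on them and, by
homogeneity, it is balanced for $0\leq m\leq k$.

Now $\{\chi_\infty,\cdot\}=\sum\varepsilon_jg_j\,\partial/\partial g_j$, with constants satisfying
$\sum\varepsilon_j=0$ because $A\one=0$. By Proposition \ref{prp:inf} this field lies in $\fT$. By
Lemma \ref{lem:V}(3), the constant $V(H)=\varepsilon_1-\varepsilon_{-1}$ is then zero, and so are its
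shifts. Thus all $\varepsilon_j$ vanish. This contradicts $\{\chi_\infty,H\}=Q(\chi_\infty)\neq0$, and
(1) is proved.
\end{proof}

In particular, the integrable fields near $Q$ form a smooth manifold of dimension $n^2+n+6k$. We
finish with the deformations of lower order, for which no smallness is needed.

\begin{teo}\label{thm:global}
Let $k\geq2$ and $X=Q+Mg+a$, where $M$ is any real matrix and $a$ is any real vector. The following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is Liouville integrable, with a polynomial Poisson structure and polynomial first
integrals;
\item[(ii)] $X$ has $k+1$ independent rational first integrals;
\item[(iii)] for some choice of $\cV$ and $\cV^+$, the rescaled field
$X_\epsilon=Q+\epsilon Mg+\epsilon^2a$ keeps the tori for arbitrarily small $\epsilon>0$;
\item[(iv)] $X$ is a translate of $Q+c^{(0)}+Hc^{(1)}$, where $c^{(0)}$ and $c^{(1)}$ have zero sum.
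\end{enumerate}
\end{teo}
\begin{proof}
Proposition \ref{prp:family} gives (iv)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) holds
because a Poisson structure on $\bbR^n$ has rank at most $2k$.

Assume (ii). By Ziglin's lemma \cite{Zig}, independent rational functions can be replaced by
polynomials in them whose lowest homogeneous parts are independent. Applying it after the substitution
$g\mapsto g/H^2$, we get first integrals $F_0,\dots,F_k$ whose highest homogeneous parts $F_m^\circ$,
of degrees $d_m$, are independent. The $F_m^\circ$ are first integrals of $Q$.

The denominator $P$ of $F_m$, in lowest terms, divides $X(P)$. So the zero set of the highest part of
$P$ is invariant under $Q$, and a non-resonant torus either lies in it or misses it. Choose such a
torus which misses all these zero sets. Near it, the first integrals $\epsilon^{d_m}F_m(g/\epsilon)$
of $X_\epsilon$ converge in $C^1$ to the $F_m^\circ$. By the density of the non-resonant tori, the
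$F_m^\circ$ are functions of $K$, and they are coordinates on some open subset of $\cS$. Taking
$\cV^+$ relatively compact in this subset, the implicit function theorem gives (iii).

Assume (iii). By Theorem \ref{thm:main}, for some small $\epsilon$ we have
$X_\epsilon=\Psi_*(Q+c(H)+\ell E)$ with $\ell$ linear. Taking quadratic parts gives
$Q=\Psi^{\rm lin}_*(Q+H^2c^{(2)}+\ell E)$, where $\Psi^{\rm lin}$ is the linear part of $\Psi$. By the
uniqueness in \eqref{eq:slice}, $\Psi$ is a translation, $c^{(2)}=0$ and $\ell=0$. Undoing the
rescaling yields (iv).
\end{proof}

\begin{rem}
The function $H$ is a first integral of every field in (iv). Hence the system
$\dot x_i=Q_i(x)+\varepsilon_ix_i+c_i$ satisfies the conditions of Theorem \ref{thm:global} if and
only if all $\varepsilon_i$ vanish and $\sum c_i=0$. Within this class, the integrable systems are
exactly those of \cite{EKV}.
\end{rem}

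\begin{rem}
Theorem \ref{thm:main} fails for $k=1$. If $\sum\varepsilon_j=0$, we can write $\varepsilon=-Aq$. The
system $\dot g_j=Q(g_j)+\varepsilon_jg_j$ is then Hamiltonian for $\PB$, with Hamiltonian
$H-\sum q_j\log g_j$. In dimension three, this function and the Casimir $g_1g_2g_3$ make it
integrable. For $\varepsilon\neq0$ it has no linear first integral, so it is not affinely equivalent
to a system \eqref{eq:family}.
\end{rem}

\end{document}
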